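\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\ent}{\mathbb{H}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Sidorenko's Property in Bounded Degree and Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartite graph $H$ has Sidorenko's property if $t_H(G)\ge t_{K_2}(G)^{e(H)}$ for every graph $G$, where $t_H(G)$ is the homomorphism density. Sidorenko's conjecture, that all bipartite graphs have this property, was recently disproved. We show that it is nevertheless true up to one unit of degree: every bipartite graph $H$ of maximum degree $\Delta$ is an induced subgraph of a $(\Delta+1)$-regular, $(\Delta+1)$-connected graph on $O_\Delta(v(H))$ vertices that has Sidorenko's property. In particular, there are $4$-regular expanders with the property. The proof rests on a corrected form of Sidorenko's inequality, valid for all bipartite graphs, whose correction term is the excess of copies of $K_{\Delta,\Delta+1}$ in the host graph. Second, we construct $d$-regular, $d$-connected graphs of arbitrarily large girth that have Sidorenko's property and are forcing, for every $d\ge 2$.
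\end{abstract}

\section{Introduction}

The subject of this paper is the correlation inequality
\begin{equation}\label{eq:analytic}
t_H(W):=\int\prod_{uv\in E(H)}W(x_u,x_v)\,d\mu^{v(H)}\ \ge\ \Big(\int W\,d\mu^2\Big)^{e(H)}.
\end{equation}
Here $H$ is a bipartite graph with $v(H)$ vertices and $e(H)$ edges, $\mu$ is the Lebesgue measure on $[0,1]$, and $W:[0,1]^2\to[0,1]$ is symmetric and measurable. We say that $H$ has \emph{Sidorenko's property} if \eqref{eq:analytic} holds for all such $W$. All graphs are finite and simple.

The property can also be stated in terms of graphs. Let $\Hom(H,G)$ be the set of homomorphisms from $H$ to $G$, and put $t_H(G)=|\Hom(H,G)|/v(G)^{v(H)}$. Then $H$ has Sidorenko's property if and only if
\begin{equation}\label{eq:discrete}
t_H(G)\ge t_{K_2}(G)^{e(H)}\qquad\text{for all graphs }G,
\end{equation}
so that random graphs asymptotically minimize the number of copies of $H$ at each edge density. Sidorenko \cite{Sid91,Sid93} conjectured that every bipartite graph has the property, and Erd\H{o}s and Simonovits \cite{Sim} made an equivalent conjecture.

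\medskip

The known examples include trees, even cycles and complete bipartite graphs \cite{Sid91}, hypercubes \cite{Hat}, and the reflection graphs of Conlon and Lee \cite{CL17}. Kim, Lee and Lee \cite{KLL} added the tree-arrangeable graphs and showed that the property survives Cartesian products with trees. Their work and that of Li and Szegedy \cite{LS} led to the entropy method of Szegedy \cite{Sz14} and of Conlon, Kim, Lee and Lee \cite{CKLL}. In September 2026 the conjecture was disproved in \cite{OAI}, by a graph with $35$ vertices and maximum degree $6$.

This makes it natural to ask how far an arbitrary bipartite graph $H$, with bipartition $A\cup B$, is from having the property. Conlon, Fox and Sudakov \cite{CFS} proved that it is enough to add one vertex adjacent to all of $A$. Conlon and Lee \cite{CL21} proved that it is enough to replace each vertex of $B$ by $|A|!$ twins, and also that the disjoint union of $H$ with a suitable graph $H'$ has the property. Each of these operations creates degrees that grow with $v(H)$, even when $H$ is cubic. Our first result is that the maximum degree need only grow by one.

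\begin{theorem}\label{thm:embed}
Let $\Delta\ge2$. Every bipartite graph $H$ of maximum degree at most $\Delta$ is an induced subgraph of a $(\Delta+1)$-regular, $(\Delta+1)$-connected graph $F$ that has Sidorenko's property. Moreover, $v(F)=O(\Delta^5v(H))$, and every vertex of $F$ is within distance $O(\Delta^3)$ of $H$.
\end{theorem}

With $\Delta$ in place of $\Delta+1$, the statement would imply Sidorenko's conjecture for all connected $\Delta$-regular bipartite graphs, as such a graph is not a proper subgraph of a connected graph of the same maximum degree. Applied to cubic expanders, Theorem \ref{thm:embed} gives $4$-regular expanders with Sidorenko's property (Corollary \ref{cor:expander}).

Theorem \ref{thm:embed} comes from a version of \eqref{eq:discrete} that holds for all bipartite graphs.

\begin{theorem}\label{thm:biclique}
Let $H$ be a bipartite graph with bipartition $A\cup B$ and maximum degree at most $\Delta$, and let $N=\Delta^2(\Delta+1)|A|$. Then every graph $G$ with $p=t_{K_2}(G)>0$ satisfies
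\[
t_H(G)\ \ge\ p^{e(H)}\left(\frac{p^{\Delta(\Delta+1)}}{t_{K_{\Delta,\Delta+1}}(G)}\right)^{N}.
\]
Equivalently, the disjoint union of $H$ and $N$ copies of $K_{\Delta,\Delta+1}$ has Sidorenko's property.
\end{theorem}

Thus a host graph can have too few copies of $H$ only if it has too many copies of a complete bipartite graph whose size is set by the degrees of $H$. There is no additive error term, and no regularity or pseudorandomness is assumed of $G$.

\medskip

The second question we consider is whether short cycles are needed. The examples listed above are built from short cycles, or have vertices of degree at most two. We are not aware of an earlier family with Sidorenko's property that has minimum degree at least three and unbounded girth. Recall that a graph with Sidorenko's property is \emph{forcing} if equality holds in \eqref{eq:analytic} only when $W$ is constant almost everywhere.

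\begin{theorem}\label{thm:girth}
Let $d\ge2$ and $g\ge4$.
\begin{enumerate}
\item[\rm(i)] There is a $d$-regular, $d$-connected graph of girth at least $g$ that has Sidorenko's property and is forcing.
\item[\rm(ii)] Let $H$ be a connected graph with Sidorenko's property, maximum degree less than $d$ and girth at least $g$. Then $H$ is an induced subgraph of a $d$-regular, $d$-connected graph of girth at least $g$ that has Sidorenko's property.
\end{enumerate}
\end{theorem}

Kr\'al', Volec and Wei \cite{KVW} ask for common graphs of prescribed chromatic number with large girth and large connectivity; see also \cite{KoLee}. Graphs with Sidorenko's property are $k$-common for every $k$ \cite{KNNVW}, so part (i) gives a strong form of the bipartite case.

These theorems do not decide the property for a given graph such as $K_{5,5}\setminus C_{10}$, and they leave open the two questions at the end of \cite{KLL}.

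\medskip

We prove Theorem \ref{thm:biclique} in Section \ref{sec:biclique}. Theorems \ref{thm:embed} and \ref{thm:girth} are proved in Section \ref{sec:regular}. Section \ref{sec:remarks} contains some consequences and open problems.

\section{Complete Bipartite Graphs as Correction Terms}\label{sec:biclique}

The proof of Theorem \ref{thm:biclique} uses random homomorphisms and conditionally independent copies, as in \cite{CKLL,Sz14}. We start from the entropy form of the theorem of Conlon, Fox and Sudakov, which supplies a random homomorphism of $H$ with an extra vertex joined to all of $A$. The new step is to resample the vertices of $A$ without looking at the extra vertex. The entropy lost then splits into one term for each vertex of $A$, and each term involves at most $\Delta+1$ vertices.

Throughout the section, $G$ is a fixed graph with $n$ vertices and $p=t_{K_2}(G)>0$. Let $(X,Y)$ be a uniform random ordered pair of adjacent vertices of $G$. Writing $\ent$ for entropy and $I$ for mutual information, put
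\[
h=\ent(X)=\ent(Y)\le\log n,\qquad \iota=I(X;Y)=2h-\log(pn^2).
\]
For a family $w=(w_1,\dots,w_j)$ of random vertices, each distributed as $X$, and a random variable $c$, let
\[
D(w)=jh-\ent(w),\qquad D(w\mid c)=\sum_{i=1}^j\ent(w_i\mid c)-\ent(w\mid c).
\]
Adding a variable $w'$ to the family increases these quantities by $I(w';w)$ and $I(w';w\mid c)$, respectively. Hence both are non-negative and monotone in the family. As in \cite{KLL}, $\Lambda_u$ denotes the neighborhood of a vertex $u$ in the graph being mapped to $G$.

\begin{definition}
Let $F$ be a bipartite graph. A random map $z=(z_v)_{v\in V(F)}$ into $V(G)$ is \emph{balanced} if every $z_v$ is distributed as $X$ and, for every edge $uv$, the pair $(z_u,z_v)$ is distributed as $(X,Y)$. Its \emph{surplus} is
\[
s(z)=e(F)\,\iota-D(z).
\]
We write $\sigma(F)$ for the largest surplus of a balanced map of $F$.
\end{definition}

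Sending one side of $F$ to $X$ and the other to $Y$ gives a balanced map, and the maximum is attained by compactness. Note that $\sigma(K_1)=\sigma(K_2)=0$.

\begin{lemma}\label{lem:count}
If $F$ has no isolated vertex, then $\log t_F(G)\ge e(F)\log p+\sigma(F)$.
\end{lemma}

\begin{proof}
Let $z$ be a balanced map of largest surplus, and write $v=v(F)$ and $e=e(F)$. Since $z$ is always a homomorphism,
\[
\log|\Hom(F,G)|\ge\ent(z)=vh-e\iota+\sigma(F)=e\log(pn^2)-(2e-v)h+\sigma(F).
\]
As $2e\ge v$ and $h\le\log n$, the right-hand side is at least $v\log n+e\log p+\sigma(F)$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $F$ be the disjoint union of bipartite graphs $F_1$ and $F_2$, possibly with one edge added between them. Then $\sigma(F)\ge\sigma(F_1)+\sigma(F_2)$.
\end{lemma}

\begin{proof}
Let $z^1$ and $z^2$ be optimal balanced maps of $F_1$ and $F_2$. If no edge is added, take them to be independent. If the edge $uv$ is added, with $u\in V(F_1)$, draw $(z^1_u,z^2_v)$ as $(X,Y)$. Then complete $z^1$ given $z^1_u$, and independently complete $z^2$ given $z^2_v$. The resulting map is balanced and has entropy $\ent(z^1)+\ent(z^2)-\iota$. The loss of $\iota$ is offset by the new edge.
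\end{proof}

Suppose that $(c,w_i)$ is distributed as $(X,Y)$ for $i=1,\dots,j$. We define the \emph{gain} of this random star by
\begin{equation}\label{eq:gain}
\gamma(c;w)=j\iota-I(c;w)=D(w)-D(w\mid c).
\end{equation}
The next lemma describes the effect of resampling one side of a bipartite graph.

\begin{lemma}\label{lem:resample}
If $F$ has bipartition $A\cup B$ and $z$ is a balanced map of $F$, then
\[
s(z)\ \le\ \sum_{a\in A}\gamma(z_a;z_{\Lambda_a})-D(z_B)\ \le\ \sigma(F).
\]
\end{lemma}

\begin{proof}
Keep $z_B$, and for each $a\in A$ independently draw $z'_a$ from the conditional distribution of $z_a$ given $z_{\Lambda_a}$. The resulting map $z'$ is balanced, and
\[
\ent(z')=\ent(z_B)+\sum_{a\in A}\ent(z_a\mid z_{\Lambda_a})\ge\ent(z).
\]
Thus $s(z)\le s(z')\le\sigma(F)$. Also $D(z')=D(z_B)+\sum_aI(z_a;z_{\Lambda_a})$, so $s(z')$ is the middle expression.
\end{proof}

Complete bipartite graphs provide a first illustration.

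\begin{lemma}\label{lem:star}
For $r,j\ge1$, the quantity $\sigma(K_{r,j})$ is non-negative and non-decreasing in both $r$ and $j$. Moreover, every random star with $j$ leaves as in \eqref{eq:gain} satisfies
\begin{equation}\label{eq:star}
r\,\gamma(c;w)\le D(w)+\sigma(K_{r,j}).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:star}, apply Lemma \ref{lem:resample} to the balanced map of $K_{r,j}$ that sends all $r$ vertices on one side to $c$ and the other side to $w$.

Now suppose that $\sigma(K_{r,j})\ge0$, and let $z$ be an optimal balanced map, with $|A|=r$ and $|B|=j$. By Lemma \ref{lem:resample}, there is $a\in A$ with
\[
r\,\gamma(z_a;z_B)\ge\sigma(K_{r,j})+D(z_B)\ge0.
\]
By \eqref{eq:star}, $\sigma(K_{r+1,j})\ge(r+1)\gamma(z_a;z_B)-D(z_B)\ge\sigma(K_{r,j})$. Since $K_{r,j}\cong K_{j,r}$ and $\sigma(K_{1,1})=0$, the first assertion follows by induction.
\end{proof}

From now on $K=K_{\Delta,\Delta+1}$ and $\kappa=\sigma(K)\ge0$. The main step of the section is the following bound.

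\begin{lemma}\label{lem:main}
If $H$ has bipartition $A\cup B$ and maximum degree at most $\Delta$, then
\[
\sigma(H)\ge-\Delta^2(\Delta+1)|A|\,\kappa.
\]
\end{lemma}

By Lemma \ref{lem:add} it is enough to treat connected graphs. Since $\sigma(K_1)=0$ and $\sigma(K_{\Delta,\Delta})\ge0$, we assume that $H$ is connected, has an edge, and is not $K_{\Delta,\Delta}$.

Let $H^*$ be $H$ together with a new vertex $*$ adjacent to all of $A$. We define a random map of $H^*$ in three steps.
\begin{enumerate}
\item Draw $y_*$ with the distribution of $X$.
\item Given $y_*$, let $x_a$, for $a\in A$, be independent uniform random neighbors of $y_*$.
\item Given these choices, draw $y_b$, for $b\in B$, independently from the conditional distribution of $y_*$ given $x_{\Lambda_b}$.
\end{enumerate}
Each pair $(y_*,x_a)$ is distributed as $(X,Y)$, and $(x_{\Lambda_b},y_b)$ is distributed as $(x_{\Lambda_b},y_*)$. So the map is balanced. Neighborhoods below are taken in $H$. For $S\subseteq B$ and $a\in A$, put
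\[
f(S)=D(y_*,y_S),\qquad \gamma_a(S)=\gamma(x_a;\,y_*,y_{S\cap\Lambda_a}).
\]

\begin{lemma}\label{lem:apex}
With this notation, the following hold.
\begin{enumerate}
\item[\rm(i)] $f(S)\le\sum_{a\in A}\gamma_a(S)$ for every $S\subseteq B$.
\item[\rm(ii)] $\sigma(H)\ge-\sum_{a\in A}f(\Lambda_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restrict the map to the subgraph of $H^*$ induced by $A\cup S\cup\{*\}$. The chain rule, applied along the three steps, gives
\[
D(y_*,x_A,y_S)=|A|\,\iota+\sum_{b\in S}I(y_b;x_{\Lambda_b}).
\]
As the $x_a$ are independent given $y_*$,
\[
I(y_b;x_{\Lambda_b})=I(y_*;x_{\Lambda_b})=\ent(x_{\Lambda_b})-\sum_{a\in\Lambda_b}\ent(x_a\mid y_*)\le|\Lambda_b|\,\iota.
\]
Hence the restricted map has non-negative surplus. The first inequality of Lemma \ref{lem:resample} now gives (i).

(ii) The second inequality of Lemma \ref{lem:resample}, applied to the restriction to $H$, gives
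\[
\sigma(H)\ge\sum_{a\in A}\gamma(x_a;y_{\Lambda_a})-D(y_B).
\]
By \eqref{eq:gain} and monotonicity,
\[
\gamma(x_a;y_{\Lambda_a})\ge-D(y_{\Lambda_a}\mid x_a)\ge-D(y_*,y_{\Lambda_a}\mid x_a)=\gamma_a(B)-f(\Lambda_a).
\]
By monotonicity and (i), $D(y_B)\le f(B)\le\sum_a\gamma_a(B)$. On substituting these two bounds, the terms $\gamma_a(B)$ cancel and (ii) follows.
\end{proof}

It remains to estimate the local quantities $f(\Lambda_a)$. We do so by bounding $f(\Lambda_a)$ in terms of itself, with a coefficient smaller than one. The summation is the one behind Shearer's inequality \cite{CGFS}, used in the spirit of Kahn \cite{Kahn} and of Galvin and Tetali \cite{GT}.

\begin{proof}[Proof of Lemma \ref{lem:main}]
By Lemma \ref{lem:apex}(ii), it suffices to fix $a\in A$ and to prove that $f(S)\le\Delta^2(\Delta+1)\kappa$ for $S=\Lambda_a$.

For $u\in A$ let $S_u=S\cap\Lambda_u$, and let $U=\{u\in A:S_u\ne\emptyset\}$, so that $|U|\le\Delta^2$. If $u\notin U$, then $\gamma_u(S)=\iota-I(x_u;y_*)=0$. If $u\in U$, put
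\[
r_u=\begin{cases}\Delta&\text{if }|S_u|=\Delta,\\ \Delta+1&\text{if }|S_u|<\Delta.\end{cases}
\]
In both cases $K_{r_u,|S_u|+1}$ is a subgraph of $K$, so Lemma \ref{lem:star} gives $r_u\gamma_u(S)\le f(S_u)+\kappa$. Together with Lemma \ref{lem:apex}(i), this yields
\begin{equation}\label{eq:self}
f(S)\le\sum_{u\in U}\frac{f(S_u)}{r_u}+\Delta\kappa.
\end{equation}

Order $S$, and for $b\in S$ let $\delta_b=I\big(y_b;\,y_*,(y_{b'})_{b'\in S,\,b'<b}\big)\ge0$. By the chain rule and the monotonicity of mutual information,
\[
f(S)=\sum_{b\in S}\delta_b\qquad\text{and}\qquad f(S_u)\le\sum_{b\in S_u}\delta_b.
\]
Therefore
\begin{equation}\label{eq:load}
\sum_{u\in U}\frac{f(S_u)}{r_u}\le\sum_{b\in S}\delta_b\sum_{u\in\Lambda_b}\frac1{r_u}.
\end{equation}
Suppose that some $b\in S$ had $\Delta$ neighbors $u$, all with $r_u=\Delta$. Then $\Lambda_b\cup S$ would span a copy of $K_{\Delta,\Delta}$. This copy would be all of $H$, because $H$ is connected and has maximum degree at most $\Delta$, and we have excluded that case. So every $b\in S$ has at most $\Delta-1$ neighbors with $r_u=\Delta$, and
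\[
\sum_{u\in\Lambda_b}\frac1{r_u}\le\frac{\Delta-1}{\Delta}+\frac1{\Delta+1}=1-\frac1{\Delta(\Delta+1)}.
\]
Inserting this into \eqref{eq:load} and \eqref{eq:self}, we obtain
\[
f(S)\le\Big(1-\frac1{\Delta(\Delta+1)}\Big)f(S)+\Delta\kappa,
\]
that is, $f(S)\le\Delta^2(\Delta+1)\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biclique}]
Isolated vertices do not affect $t_H(G)$, and $t_K(G)\ge p^{e(K)}$ by Lemmas \ref{lem:count} and \ref{lem:star}. We may therefore delete the isolated vertices of $H$. Let $F$ be the disjoint union of $H$ and $N$ copies of $K$. By Lemmas \ref{lem:add} and \ref{lem:main}, $\sigma(F)\ge\sigma(H)+N\kappa\ge0$. Lemma \ref{lem:count} then gives
\[
t_H(G)\,t_K(G)^N=t_F(G)\ge p^{e(H)+N\Delta(\Delta+1)}.\qedhere
\]
\end{proof}

\section{Regular Graphs}\label{sec:regular}

We now turn graphs with Sidorenko's property into regular ones. Fix $d\ge2$. A \emph{leaf} is a vertex of degree one.

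\begin{definition}
A \emph{frame} is a connected graph $L$ in which every degree is $1$ or $d$, some vertex has degree $d$, and the following holds: for every set $T$ of fewer than $d$ vertices, each vertex of degree $d$ outside $T$ is joined in $L-T$ to a leaf of $L$.

For a non-empty set $S$ of leaves of a frame $L$, let $L_S$ be obtained from $d$ disjoint copies of $L$ by identifying the $d$ copies of each vertex of $S$. We say that $L_S$ is obtained by \emph{closing} $S$.
\end{definition}

The leaves of a frame form an independent set, and there are at least $d$ of them. So $L_S$ is a simple graph with $d\cdot e(L)$ edges, and the natural projection $L_S\to L$ is a homomorphism.

Gluing copies along an independent set is a standard operation. It was iterated in \cite{CHPS}, and by Ko and Lee \cite{KoLee} in order to raise connectivity. Let $t_L(W;x_S)$ be the integral in \eqref{eq:analytic} with the variables $x_S$ held fixed. By Jensen's inequality,
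\begin{equation}\label{eq:jensen}
t_{L_S}(W)=\int t_L(W;x_S)^d\,d\mu^{|S|}\ge t_L(W)^d,
\end{equation}
with equality only if $t_L(W;x_S)$ is constant almost everywhere. In particular, closing preserves Sidorenko's property.

\begin{lemma}\label{lem:close}
Let $S$ be a non-empty set of leaves of a frame $L$. If $S$ omits some leaf, then $L_S$ is a frame. Otherwise $L_S$ is $d$-regular and $d$-connected.
\end{lemma}

\begin{proof}
The graph $L_S$ is connected, the vertices of $S$ have degree $d$ in it, and all other degrees are unchanged. Let $T$ be a set of fewer than $d$ vertices of $L_S$. Some copy $L^1$ of $L$ contains no vertex of $T\setminus S$. The graph $L^1-T$ arises from $L^1$ by deleting leaves, so it is connected. It contains $S\setminus T$ and all leaves of $L^1$ outside $S$.

Let $v\notin T$ have degree $d$ in $L_S$. If $v\in S$, then $v$ lies in $L^1-T$. If not, then $v$ is joined within its own copy of $L$, avoiding $T$, to a leaf of that copy. This leaf is either a leaf of $L_S$ or a vertex of $S\setminus T$. Hence $v$ is joined in $L_S-T$ to a leaf of $L_S$ or to $L^1-T$.

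If $S$ omits some leaf, then $L^1-T$ itself contains a leaf of $L_S$, so $L_S$ is a frame. Otherwise $L_S$ has no leaves, and every vertex of $L_S-T$ is joined to the connected graph $L^1-T$.
\end{proof}

A single closing is enough for Theorem \ref{thm:embed}.

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Let $d=\Delta+1$ and $M=\Delta^2(\Delta+1)$. Call the $\Delta+1$ vertices of degree $\Delta$ in $K=K_{\Delta,\Delta+1}$ its \emph{ports}. We build a graph $L$ from $H$ as follows, using each port at most once in the first two steps.
\begin{enumerate}
\item For each $v\in V(H)$, take a chain of $M$ new copies of $K$. Join $v$ to a port of the first copy, and join a port of each copy to a port of the next.
\item Order the components of $H$ and select one chain for each. Join the last copies of consecutive selected chains by an edge between ports. This is possible because a last copy has $\Delta\ge2$ unused ports.
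\item Attach new leaves to the existing vertices until each of these has degree $d$.
\end{enumerate}
Call the components of $H$, the copies of $K$ and the new leaves the \emph{pieces} of $L$. Contracting the pieces gives a tree. By Lemmas \ref{lem:add} and \ref{lem:main}, for every host graph with at least one edge,
\[
\sigma(L)\ge\sigma(H)+Mv(H)\kappa\ge0.
\]
So $L$ has Sidorenko's property by Lemma \ref{lem:count}.

We check that $L$ is a frame. Every vertex of $H$ and every port lies on an edge that leaves its piece, and every piece other than a new leaf has at least two such edges. Thus each edge leaving a piece is a bridge with a leaf of $L$ beyond it. For a vertex $v$ of degree $d$, it therefore suffices to find $d$ paths from $v$ that are disjoint apart from $v$ and that stay in the piece of $v$ until they leave it by their last edges. We use one path for each neighbor $w$ of $v$. If $vw$ leaves the piece, it is the path. If $w$ is in the same piece and is a port or a vertex of $H$, follow $vw$ by an edge leaving the piece at $w$. In the remaining case $v$ is a port and $w$ is one of its $\Delta$ neighbors in $K$. We match these neighbors to the other $\Delta$ ports and leave the piece there.

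Let $F$ be obtained by closing all leaves of $L$. By Lemma \ref{lem:close} and \eqref{eq:jensen}, it is $d$-regular and $d$-connected and has Sidorenko's property. The copy of $H$ in the first copy of $L$ is induced, and $v(F)\le d\cdot v(L)=O(\Delta^5v(H))$. Finally, the first copy of $K$ in each chain has a leaf attached. So every vertex of $L$ is within distance $O(M)$ of a leaf, and also within distance $O(M)$ of $H$. Since the leaves are common to all copies of $L$, the last assertion follows.
\end{proof}

\begin{corollary}\label{cor:expander}
There are a constant $c>0$ and arbitrarily large $4$-regular graphs $F$ with Sidorenko's property in which every set $S$ of at most $v(F)/2$ vertices has at least $c|S|$ edges leaving it.
\end{corollary}

\begin{proof}
There are arbitrarily large cubic bipartite graphs $H$ with this expansion property for some fixed constant $\varepsilon>0$; see, for example, \cite{MSS}. Let $F$ be given by Theorem \ref{thm:embed}, so that all its vertices are within an absolute distance $R$ of $H$. Suppose that $b$ edges leave $S$. One of $S$ and its complement, say $S'$, contains at most half of $V(H)$, and then $|S'\cap V(H)|\le b/\varepsilon$. Each vertex of $S'$ is within distance $R$ of $S'\cap V(H)$ or of an end of one of the $b$ edges. Hence $|S|\le|S'|\le4^{R+1}(b/\varepsilon+2b)$.
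\end{proof}

Closing all leaves at once creates short cycles whenever two leaves are close. Say that a set of vertices is \emph{$r$-separated} if any two of its members are at distance at least $r$.

\begin{lemma}\label{lem:safe}
If a frame $L$ has girth at least $g$ and $S$ is an $r$-separated set of leaves with $2r\ge g$, then $L_S$ has girth at least $g$.
\end{lemma}

\begin{proof}
A cycle avoiding $S$ lies in one copy of $L$. A cycle through a vertex of $S$ passes from one copy to another there, so it meets $S$ at least twice. It then splits into at least two paths, each of which joins two distinct vertices of $S$ inside one copy.
\end{proof}

One might try to split the leaves into well separated classes and close the classes in turn. The difficulty is that each closing multiplies the remaining leaves, and the copies of a single leaf may be close to one another. They are, however, at least twice as far apart as the original leaves were, and this allows an induction. The scheme is reminiscent of the amalgamation method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}.

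Consider a sequence $L=L_0,L_1,\dots,L_m$ in which $L_{i+1}$ is obtained by closing a set $S_i$ of leaves of the frame $L_i$. The projections compose to homomorphisms $L_i\to L$ that send leaves to leaves. A leaf of $L_i$ is a \emph{descendant} of its image in $L$. For a set $Z$ of leaves of $L$, we say that the sequence \emph{acts on} $Z$ if every $S_i$ consists of descendants of members of $Z$. It \emph{eliminates} $Z$ if, in addition, no member of $Z$ has a descendant in $L_m$.

\begin{lemma}\label{lem:double}
Suppose that a sequence acts on $Z$, and that $u$ is a leaf of $L$ at distance at least $r\ge1$ from every member of $Z$. Then the descendants of $u$ in $L_m$ form a non-empty $2r$-separated set.
\end{lemma}

\begin{proof}
No descendant of $u$ is ever closed, so the set is non-empty. We use induction on $m$, the case $m=0$ being trivial. Let $u'$ and $u''$ be distinct descendants of $u$ in $L_m$. If their images in $L_{m-1}$ are distinct, the induction hypothesis applies, since homomorphisms do not increase distances. Otherwise $u'$ and $u''$ lie in different copies of $L_{m-1}$, so every path between them meets $S_{m-1}$. Cut the path at such a vertex. Each of the two parts projects to a walk in $L$ between $u$ and $Z$, and hence has length at least $r$.
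\end{proof}

\begin{lemma}\label{lem:eliminate}
Let $L$ be a frame of girth at least $g$. Every set $Z$ of leaves of $L$ is eliminated by a sequence of graphs that all have girth at least $g$.
\end{lemma}

\begin{proof}
Let $P(r)$ be the assertion of the lemma for all frames and all $r$-separated sets $Z$. If $2r\ge g$, then $P(r)$ holds by Lemma \ref{lem:safe}: we close $Z$, or do nothing if $Z$ is empty. Every set is $1$-separated, so it suffices to show that $P(2r)$ implies $P(r)$.

Let $Z=\{u_1,\dots,u_k\}$ be $r$-separated. Suppose that, for some $1\le i\le k$, we have a sequence of graphs of girth at least $g$ that eliminates $\{u_1,\dots,u_{i-1}\}$ and ends with $L'$. For $i=1$ we take $L'=L$. By Lemma \ref{lem:double}, the set $Z'$ of descendants of $u_i$ in $L'$ is non-empty and $2r$-separated. In particular $L'$ has a leaf, so it is a frame by Lemma \ref{lem:close}. Apply $P(2r)$ to $L'$ and $Z'$, and append the resulting sequence. The combined sequence eliminates $\{u_1,\dots,u_i\}$. After $k$ such rounds, $Z$ is eliminated.
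\end{proof}

For part (ii) of Theorem \ref{thm:girth} we also need to attach leaves to an arbitrary graph with Sidorenko's property. That this is harmless is known (see \cite{CR,Sz15}), and we include a short proof. It uses the tensor power trick \cite{Sid91}, \cite[Lemma 3.4]{KLL}: if there is $c>0$ with $t_F(G)\ge c\,t_{K_2}(G)^{e(F)}$ for all graphs $G$, then $F$ has Sidorenko's property.

\begin{lemma}\label{lem:leaf}
If $H$ is connected and has Sidorenko's property, then so does any graph $H'$ obtained by attaching a leaf to $H$.
\end{lemma}

\begin{proof}
We may assume that $H$ has an edge. Let $G$ have $n$ vertices and $t_{K_2}(G)=p>0$. As long as some vertex has positive degree at most $pn/4$, delete its edges. At most $pn^2/4$ edges are deleted, so the remaining spanning subgraph $G'$ has $t_{K_2}(G')\ge p/2$. Every homomorphism from $H$ to $G'$ extends to $H'$ in at least $pn/4$ ways. Hence $t_{H'}(G)\ge(p/2)^{e(H)}p/4$, and the tensor power trick applies.
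\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
We begin with (ii). Attach $d-\deg(v)\ge1$ leaves to each vertex $v$ of $H$. The resulting graph $L$ has girth at least $g$, and it has Sidorenko's property by Lemma \ref{lem:leaf}. It is a frame, since each $v\in V(H)$ is joined to leaves by $d$ paths of length at most two that are disjoint apart from $v$.

Apply Lemma \ref{lem:eliminate} to the set of all leaves, obtaining $L=L_0,\dots,L_m=F$. The graph $F$ has girth at least $g$ and no leaves. By Lemma \ref{lem:close} it is $d$-regular and $d$-connected, and by \eqref{eq:jensen} it has Sidorenko's property. Each $L_i$ is an induced subgraph of $L_{i+1}$, so $H$ is an induced subgraph of $F$.

For (i), take $H=K_1$, so that $L_0=K_{1,d}$. It remains to show that $F$ is forcing. Let $\int W\,d\mu^2=p>0$ and $t_F(W)=p^{e(F)}$. Convexity gives $t_{L_0}(W)\ge p^d$, and \eqref{eq:jensen} gives $t_{L_{i+1}}(W)\ge t_{L_i}(W)^d$, so all these inequalities are equalities. From the first we get $\int W(x,y)\,d\mu(y)=p$ for almost every $x$.

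Let $i$ be the least index with $|S_i|\ge2$. It exists because $|S_{m-1}|\ge d$. Closing a single leaf of a tree gives a tree, so $L_i$ is a tree. By the equality case of \eqref{eq:jensen}, the function $t_{L_i}(W;x_{S_i})$ is constant almost everywhere. Choose two vertices of $S_i$, at distance $\ell$, say, and integrate out the other variables. Each edge off the path between the two vertices contributes a factor $p$. We conclude that the $\ell$th power of the integral operator with kernel $W$ has a constant kernel. This operator is compact and self-adjoint, so it has rank one, and its range consists of the constant functions. Thus $W=p$ almost everywhere.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We close with comments on the correction term, on the questions of Kim, Lee and Lee, and on the size of our examples.

\medskip
\noindent{\bf The correction term.}
For fixed $\Delta\ge6$, the exponent $N$ in Theorem \ref{thm:biclique} must grow linearly with $v(H)$. Indeed, let $H_0$ and $G_0$ be the counterexample of \cite{OAI}, with $p=t_{K_2}(G_0)$, and put
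\[
\theta=t_{H_0}(G_0)/p^{e(H_0)}<1,\qquad \Theta=t_K(G_0)/p^{e(K)}.
\]
For $k$ disjoint copies of $H_0$ the inequality requires $\theta^k\Theta^N\ge1$. We have not tried to optimize the dependence on $\Delta$. A more interesting issue is the size of the complete bipartite graph.

\begin{question}
Does Theorem \ref{thm:biclique} hold with $K_{\Delta,\Delta}$ in place of $K_{\Delta,\Delta+1}$, for some $N$ depending on $H$?
\end{question}

\noindent{\bf The operation $\phi$.}
For an arbitrary graph $H$, let $\phi(H)$ be the bipartite graph on two copies of $V(H)$ in which vertices on opposite sides are joined when they are equal or adjacent in $H$. Kim, Lee and Lee \cite{KLL} asked whether $\phi(C_{2k+1})$ has Sidorenko's property for some $k\ge2$, and whether every graph acquires the property after enough applications of $\phi$. We have not been able to answer either question. What our results show is that one application suffices once cliques are added. If $H$ has maximum degree $\Delta$, then $\phi(H)$ has maximum degree $\Delta+1$, while $\phi(K_{\Delta+2})=K_{\Delta+2,\Delta+2}$. By Lemmas \ref{lem:count}, \ref{lem:add}, \ref{lem:star} and \ref{lem:main}, applying $\phi$ to the disjoint union of $H$ and $(\Delta+1)^2(\Delta+2)v(H)$ copies of $K_{\Delta+2}$ therefore gives a graph with Sidorenko's property. For $\phi(C_5)=K_{5,5}\setminus C_{10}$, Theorem \ref{thm:biclique} says that $180$ disjoint copies of $K_{3,4}$ are enough.

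\medskip
\noindent{\bf Girth and expansion.}
The expanders of Corollary \ref{cor:expander} contain many $4$-cycles. The graphs of Theorem \ref{thm:girth} avoid short cycles, but the nested induction in Lemma \ref{lem:eliminate} makes them extremely large, and it gives no expansion.

\begin{question}
Is there a family of regular expanders of fixed degree and unbounded girth, all of which have Sidorenko's property?
\end{question}

\end{document}
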